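\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\bfc}{\boldsymbol{c}}
\newcommand{\bfe}{\boldsymbol{e}}
\newcommand{\bfm}{\boldsymbol{m}}
\newcommand{\bfu}{\boldsymbol{u}}
\newcommand{\bfv}{\boldsymbol{v}}
\newcommand{\bfw}{\boldsymbol{w}}
\newcommand{\bfx}{\boldsymbol{x}}
\newcommand{\bfy}{\boldsymbol{y}}
\newcommand{\bfz}{\boldsymbol{z}}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Nonbinary Codes of Even Distance Are Never Asymptotically Perfect}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
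This paper studies how closely long codes of even minimum distance can approach the sphere-packing bound. Binary codes of distance four or six can meet this bound asymptotically. We prove that this happens for no larger alphabet and no even distance $d\ge4$. Namely, for every $q\ge3$ there is a constant $c_q>0$ such that every sufficiently long $q$-ary code of such a distance has at most $1-c_q$ times the number of codewords that the bound allows. No structure is assumed of the code, and $q$ need not be a prime power. The proof uses the hypergraph removal lemma. A second argument gives explicit constants whenever the code corrects more than $q(q-3)$ errors. We also show that nonbinary codes of distance four which are defined by a checksum, including the largest known ones, miss the bound by an unbounded factor.
\end{abstract}

\section{Introduction}\label{sec:intro}

A code that corrects $t$ errors is a packing of radius-$t$ balls in the Hamming space. Comparing volumes gives the \emph{sphere-packing bound}~\cite{Ham50}, which is the main benchmark for long codes with a fixed number of errors. Codes that meet it exactly are rare. It is therefore natural to ask when it can be met \emph{asymptotically}, that is, up to a factor that tends to one as the length grows.

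This paper answers the question for nonbinary codes of even distance. Let $A_q(n,d)$ be the largest size of a $q$-ary code of length $n$ and minimum distance at least $d$, and let $V_q(n,t)=\sum_{i=0}^t\binom ni(q-1)^i$. Deleting one position from a code of distance $2t+2$ leaves a $t$-error-correcting code of the same size. Thus, the sphere-packing bound for even distance is
\begin{equation}\label{eq:sp}
A_q(n,2t+2)\le S_q(n,t):=\frac{q^{n-1}}{V_q(n-1,t)}.
\end{equation}
A sequence of codes of growing length and distance $2t+2\ge4$ is called \emph{asymptotically perfect} if the ratio between their size and $S_q(n,t)$ tends to one. In the binary case, the extended Hamming codes and the Preparata codes~\cite{Pre68} are such sequences, for $t=1$ and $t=2$ respectively. Nonbinary codes can be equally dense at odd distance: Kabatyanskii and Panchenko~\cite{KP88} proved that $A_q(n,3)=(1-o(1))q^n/V_q(n,1)$ for every prime power $q$.

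Earlier works on~\eqref{eq:sp} for $q\ge3$ follow three directions. The first concerns exact equality, which belongs to the theory of diameter perfect codes~\cite{AAK01}. For $t=1$, Bespalov~\cite{Bes20} excluded equality when $q\in\{3,4\}$ and $n>q+2$, and Vorob'ev~\cite{Vor24} determined the possible parameters for all prime powers $q$. These results do not exclude a ratio that tends to one. The second direction improves the bound for individual lengths, by linear programming~\cite{Del73}, semidefinite programming~\cite{GST06}, or divisibility arguments~\cite{Pol16}. The third concerns linear codes. A linear code of distance four corresponds to a cap, so the bounds of Meshulam~\cite{Mes95} and of Ellenberg and Gijswijt~\cite{EG17} keep it far from~\eqref{eq:sp}. The latter bound gives a loss of a power of $n$.

This loss does not carry over to general codes. Improving upon~\cite{YD04}, Yekhanin~\cite{Yek26} recently proved that
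\begin{equation}\label{eq:yek}
A_q(n,4)\ge \frac{q^n}{n}\,e^{-O(\sqrt{\log n})}
\end{equation}
for every fixed $q$, so nonlinear nonbinary codes of distance four are polynomially larger than linear ones. He points out that the construction gives neither positive packing density nor asymptotically perfect codes. We are not aware of a published bound that improves~\eqref{eq:sp} by a constant factor for unrestricted codes, with $q$ and $t$ fixed and $n\to\infty$. Our main result gives such an improvement for all nonbinary alphabets, uniformly in the distance.

\begin{theorem}\label{th:main}
For every $q\ge3$ there exist $c_q>0$ and $n_q$ such that
\[
A_q(n,2t+2)\le(1-c_q)\,S_q(n,t)
\]
for all $n\ge n_q$ and all $t\ge1$ with $2t+2\le n$. In particular, there are no asymptotically perfect $q$-ary codes of even distance.
\end{theorem}

The proof examines the set $B$ of words at distance exactly $t$ from the code. If~\eqref{eq:sp} is nearly tight, then $B$ meets almost every axis-parallel line. On the other hand, a word of $B$ has very few neighbors in $B$. Hence a line cannot meet $B$ if each of its $q$ words has many neighbors in $B$, and we use the hypergraph removal lemma to find a positive fraction of such lines. To apply the lemma, we describe a configuration by linear forms each of which omits one variable. This device comes from the hypergraph proofs of Szemer\'edi-type theorems~\cite{RS78,FR02,Sol04,Gow07}.

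The constant obtained in this way is extremely small, so we add a separate argument with explicit constants for $t>q(q-3)$. Neither argument determines the order of magnitude of $A_q(n,2t+2)$. In that direction we prove only a restricted statement: codes of the type used for~\eqref{eq:yek} have size $o(q^n/n)$.

Section~\ref{sec:def} introduces the notation and the tools. Theorem~\ref{th:main} is proved in Section~\ref{sec:main}, and the explicit bound in Section~\ref{sec:explicit}. Section~\ref{sec:checksum} treats checksum codes, and Section~\ref{sec:concl} lists the questions that remain open.

\section{Definitions and Preliminaries}\label{sec:def}

Throughout, $q\ge3$, $r=q-1$, and $[n]=\{1,\dots,n\}$. We identify the alphabet with $\Sigma=\mathbb{Z}_q$, only for notational convenience. The Hamming distance is $d_H$, the set of nonzero positions of a word $\bfx$ is $\supp(\bfx)$, and $\bfe_i$ is the $i$-th unit vector. Two words at distance one are \emph{neighbors}. A \emph{step} is a word $\bfm\in\Sigma^n$ of weight one, and $\pos(\bfm)$ is its nonzero position. The set of all steps is $\cM$, and its size is $N=rn$.

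In Sections~\ref{sec:def}--\ref{sec:explicit}, $\cC\subseteq\Sigma^n$ is a nonempty code of minimum distance at least $2t+2$, where $t\ge1$ and $2t+2\le n$.

\begin{definition}\label{def:shell}
The \textbf{shell} of $\cC$ is the set $B$ of words at distance exactly $t$ from some codeword. For $\bfy\in B$, this codeword is unique and is denoted by $\bfc(\bfy)$. The \textbf{error set} of $\bfy$ is $E(\bfy)=\supp(\bfy-\bfc(\bfy))$. The \textbf{density} of the shell is
\[
\beta=\frac{|B|}{q^n}=\frac{|\cC|\binom nt r^t}{q^n}.
\]
\end{definition}

The next lemma records what the minimum distance says about nearby words of the shell.

\begin{lemma}\label{lem:basic}
Let $\bfy,\bfy'\in B$.
\begin{enumerate}
\item If $\bfy$ and $\bfy'$ differ exactly in position $i$, then $i\in E(\bfy)\cap E(\bfy')$.
\item If $d_H(\bfy,\bfy')\le2$ and $E(\bfy)\cap E(\bfy')\ne\emptyset$, then $\bfc(\bfy)=\bfc(\bfy')$.
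\end{enumerate}
\end{lemma}
\begin{IEEEproof}
The codewords $\bfc(\bfy)$ and $\bfc(\bfy')$ agree outside $E(\bfy)\cup E(\bfy')\cup\supp(\bfy-\bfy')$. In both cases this set has at most $2t+1$ elements, so the codewords are equal. In the first case, $\bfy$ and $\bfy'$ are then equally far from the same codeword. Since they differ only in position $i$, neither of them agrees with the codeword there.
\end{IEEEproof}

\begin{definition}\label{def:line}
For $\bfu\in\Sigma^n$ and $b\in[n]$, the set $L(\bfu,b)=\{\bfu+s\bfe_b : s\in\Sigma\}$ is called a \textbf{line}. It is \textbf{empty} if it contains no word of $B$. We let $\epsilon$ be the probability that $L(\bfu,b)$ is empty for a uniformly random pair $(\bfu,b)$.
\end{definition}

\begin{example}\label{ex:rep}
Let $q=3$, $t=1$, and $\cC=\{0000,1111,2222\}$. The shell consists of the $24$ words in which some symbol appears exactly three times, so $\beta=8/27$. A line is empty exactly when its three fixed positions hold three different symbols, so $\epsilon=2/9$.
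\end{example}

Empty lines translate into a loss in the sphere-packing bound as follows.

\begin{lemma}\label{lem:loss}
It holds that
\[
\frac{|\cC|}{S_q(n,t)}\le\frac{q\beta}{1-t/n}\le\frac{1-\epsilon}{(1-t/n)^2}.
\]
\end{lemma}
\begin{IEEEproof}
For $1\le i\le t$, the ratio between the terms of index $i-1$ and $i$ in $V_q(n,t)$ is $\frac{i}{(n-i+1)r}\le\frac tn$, because $r\ge2$ and $t\le n/2$. Hence $V_q(n-1,t)\le V_q(n,t)\le\binom nt r^t/(1-t/n)$, which gives the first inequality.

For uniform $(\bfu,b)$ and $s\in\Sigma$, consider the event that $\bfu+s\bfe_b\in B$ and $b\notin E(\bfu+s\bfe_b)$. It has probability $\beta(1-t/n)$ and implies that the line is not empty. By Lemma~\ref{lem:basic}(1), these $q$ events are disjoint. Thus $q\beta(1-t/n)\le1-\epsilon$.
\end{IEEEproof}

We rely on two known results. A \emph{$k$-partite $(k-1)$-uniform hypergraph} has $k$ disjoint vertex classes, and each of its edges consists of one vertex from every class but one. A \emph{simplex} is a set of $k$ vertices, one from each class, all of whose $(k-1)$-subsets are edges. The following removal lemma is due to Ruzsa and Szemer\'edi~\cite{RS78} for $k=3$, to Frankl and R\"odl~\cite{FR02} for $k=4$, and in general to Gowers~\cite{Gow07} and to Nagle, R\"odl, Schacht, and Skokan~\cite{NRS06,RS06}.

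\begin{lemma}[\cite{Gow07,NRS06,RS06}]\label{lem:removal}
For every $k\ge3$ and $\alpha>0$ there exists $\gamma=\gamma(k,\alpha)>0$ with the following property. If a $k$-partite $(k-1)$-uniform hypergraph with $M$ vertices in each class has at most $\gamma M^k$ simplices, then all of them can be destroyed by deleting at most $\alpha M^{k-1}$ edges.
\end{lemma}

The second result combines the asymptotic Plotkin and Elias bounds. It is needed only when $t$ is linear in $n$. Let $\theta=1-1/q$, and let $h_q$ be the $q$-ary entropy function, which increases strictly from $0$ to $1$ on $[0,\theta]$.

\begin{lemma}[{\cite[Ch.~5]{vL99}}]\label{lem:elias}
Suppose that $n\to\infty$ and $d/n\to\Delta>0$. Then $\limsup\frac1n\log_qA_q(n,d)$ is zero if $\Delta\ge\theta$, and is at most $1-h_q\big(\theta-\sqrt{\theta(\theta-\Delta)}\big)$ otherwise.
\end{lemma}

\section{A Bound for All Alphabets and Distances}\label{sec:main}

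By Lemma~\ref{lem:loss}, our task is to find many empty lines. This section shows that they are present whenever the shell has positive density and $t/n$ is small.

\begin{theorem}\label{th:empty}
For every $q\ge3$ and $0<\beta_0\le1$ there exists $0<\delta<1$, depending only on $q$ and $\beta_0$, such that every code $\cC$ with $\beta\ge\beta_0$ satisfies $\epsilon\ge\delta-t/n$.
\end{theorem}

The proof takes the next two subsections. We fix
\[
\alpha=\frac12\Big(\frac{\beta_0}{4q}\Big)^{q},\qquad \gamma=\gamma(q,\alpha),\qquad \delta=\min\Big\{\alpha\gamma,\ \frac{\beta_0}{4r}\Big\}.
\]
There is nothing to prove if $t/n\ge\delta$. We may therefore assume that
\begin{equation}\label{eq:smallt}
\beta\ge\beta_0\qquad\text{and}\qquad tr\le\beta n/4.
\end{equation}

\subsection{Frames and Their Hypergraphs}

We count lines together with a choice of one neighbor for each of their words.

\begin{definition}\label{def:frame}
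A \textbf{frame} is a tuple $(\bfu,b,\bfm_0,\dots,\bfm_{q-1})\in\Sigma^n\times[n]\times\cM^q$. No distinctness is required of the positions. The frame is \textbf{blocked} if all the words
\[
\bfw_s=\bfu+s\bfe_b+\bfm_s,\qquad s\in\Sigma,
\]
belong to $B$. Its \textbf{base} is the pair $(\bfz,b)$, where $\bfz=\bfu+\sum_{s\in\Sigma}\bfm_s$.
\end{definition}

\begin{example}
For the code of Example~\ref{ex:rep}, take $\bfu=0120$, $b=4$, and the steps $\bfm_0=2\bfe_2$, $\bfm_1=\bfe_1$, $\bfm_2=\bfe_2$. Then $\bfw_0=0020$, $\bfw_1=1121$, and $\bfw_2=0222$, so the frame is blocked. Its base is $(1120,4)$, and its line $\{0120,0121,0122\}$ is empty.
\end{example}

\begin{claim}\label{cl:blocked}
A uniformly random frame is blocked with probability at most $\epsilon+t/n$.
\end{claim}
\begin{IEEEproof}
Fix $(\bfu,b)$ whose line is not empty, and choose $s$ such that $\bfy=\bfu+s\bfe_b\in B$. If the frame is blocked, then $\bfy+\bfm_s\in B$, so $\pos(\bfm_s)\in E(\bfy)$ by Lemma~\ref{lem:basic}(1). This has probability $t/n$.
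\end{IEEEproof}

A frame is determined by its base and its $q$ steps, and these can be chosen freely. In these coordinates,
\begin{equation}\label{eq:omit}
\bfw_s=\bfz+s\bfe_b-\sum_{j\ne s}\bfm_j ,
\end{equation}
which does not involve $\bfm_s$. For every base $(\bfz,b)$ we accordingly define a $q$-partite $(q-1)$-uniform hypergraph $\cH_{\bfz,b}$. Its vertex classes are $q$ copies of $\cM$, indexed by $\Sigma$. A tuple $(\bfm_j)_{j\ne s}$ that omits class $s$ is an edge when the right-hand side of~\eqref{eq:omit} belongs to $B$. The simplices of $\cH_{\bfz,b}$ are exactly the blocked frames with base $(\bfz,b)$.

\subsection{Counting Special Frames}

We next exhibit a family of simplices that cannot be destroyed by deleting few edges. It comes from pairs of neighbors in the shell of a single codeword. Such pairs exist because $q\ge3$.

\begin{definition}
A blocked frame is \textbf{special} if $\bfu\in B$ and $\pos(\bfm_s)\notin E(\bfu)$ for every $s\ne0$.
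\end{definition}

\begin{claim}\label{cl:many}
The number of special frames is at least $2\alpha\cdot trN^{q-1}\cdot nq^n$.
\end{claim}
\begin{IEEEproof}
Call a word \emph{light} if it has fewer than $\beta n/2$ neighbors in $B$. Call a pair $(\bfu,b)\in B\times[n]$ \emph{good} if none of the words $\bfu+s\bfe_b$ with $s\ne0$ is light. A pair that is not good is determined by a light word and one of its neighbors in $B$. There are thus at most $q^n\beta n/2$ such pairs. Since $|B\times[n]|=q^n\beta n$, at least $q^n\beta n/2$ pairs are good.

Fix a good pair. We obtain $\bfu+\bfm_0\in B$ by choosing a position in $E(\bfu)$ and writing there a symbol that differs from the symbols of both $\bfu$ and $\bfc(\bfu)$. This gives $t(q-2)\ge tr/2$ choices of $\bfm_0$. For each $s\ne0$, at least $\beta n/2$ steps $\bfm_s$ satisfy $\bfw_s\in B$, and at most $tr$ of them have their position in $E(\bfu)$. By~\eqref{eq:smallt}, at least $\beta n/4=\beta N/(4r)$ choices remain. The number of special frames is therefore at least
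\[
\frac{q^n\beta n}{2}\cdot\frac{tr}{2}\cdot\Big(\frac{\beta N}{4r}\Big)^{q-1}
\ge\Big(\frac{\beta_0}{4q}\Big)^{q}\,trN^{q-1}\,nq^n .
\]
\end{IEEEproof}

\begin{claim}\label{cl:codegree}
Every edge of $\cH_{\bfz,b}$ lies in at most $tr$ special frames with base $(\bfz,b)$.
\end{claim}
\begin{IEEEproof}
Suppose that the edge omits class $s$. Then the word
\[
\bfv=\bfz-\sum_{j\ne s}\bfm_j=\bfu+\bfm_s
\]
is fixed, and a frame containing the edge is determined by the neighbor $\bfu$ of $\bfv$.

If $s=0$, then $\bfv=\bfw_0\in B$. In a special frame $\bfu\in B$ as well, so $\pos(\bfm_0)\in E(\bfv)$ by Lemma~\ref{lem:basic}(1). This leaves at most $tr$ choices.

If $s\ne0$, then the edge fixes $\bfm_0$. Let $a=\pos(\bfm_0)$. In every special frame containing the edge, both $\bfu$ and $\bfu+\bfm_0$ belong to $B$, so $a\in E(\bfu)$ by Lemma~\ref{lem:basic}(1). Any two of the possible words $\bfu$ are neighbors of $\bfv$, and hence are at distance at most two. By Lemma~\ref{lem:basic}(2), they all have the same codeword $\bfx=\bfc(\bfu)$. Since $\pos(\bfm_s)\notin E(\bfu)$, the word $\bfv$ differs from $\bfx$ in exactly $t+1$ positions, and $\bfu$ is obtained from $\bfv$ by restoring one of them. This leaves at most $t+1\le tr$ choices.
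\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{th:empty}]
Let $\sigma(\bfz,b)$ be the number of special frames with base $(\bfz,b)$, divided by $trN^{q-1}$. At most $N^{q-1}$ edges omit class $0$, so Claim~\ref{cl:codegree} gives $\sigma(\bfz,b)\le1$. By Claim~\ref{cl:many}, the average of $\sigma$ over the $nq^n$ bases is at least $2\alpha$. Hence $\sigma(\bfz,b)>\alpha$ for at least an $\alpha$ fraction of the bases.

Fix such a base. By Claim~\ref{cl:codegree}, deleting at most $\alpha N^{q-1}$ edges of $\cH_{\bfz,b}$ destroys at most $\alpha\, trN^{q-1}$ special frames, so at least one simplex survives. By Lemma~\ref{lem:removal}, $\cH_{\bfz,b}$ has more than $\gamma N^q$ simplices. A uniformly random frame is therefore blocked with probability at least $\alpha\gamma\ge\delta$, and Claim~\ref{cl:blocked} yields $\epsilon+t/n\ge\delta$.
\end{IEEEproof}

\begin{remark}
The factor $t$ appears in both Claim~\ref{cl:many} and Claim~\ref{cl:codegree} and cancels, which is why $\delta$ does not depend on the distance. For $q=2$ there are no special frames, in agreement with the existence of the extended Hamming and Preparata codes.
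\end{remark}

\subsection{Cardinality Analysis}

\begin{IEEEproof}[Proof of Theorem~\ref{th:main}]
Let $\delta$ be given by Theorem~\ref{th:empty} for $\beta_0=1/(4q)$. We show that $c_q=\delta/2$ works.

Assume first that $t\le\delta n/6$, and let $\cC$ be a code of size $A_q(n,2t+2)$. If $\beta<\beta_0$, then Lemma~\ref{lem:loss} gives $|\cC|/S_q(n,t)\le1/2\le1-c_q$. Otherwise, Lemma~\ref{lem:loss} and Theorem~\ref{th:empty} give
\[
\frac{|\cC|}{S_q(n,t)}\le\frac{1-\delta+t/n}{(1-t/n)^2}\le\frac{1-5\delta/6}{1-\delta/3}\le1-\frac\delta2 .
\]

It remains to treat $t>\delta n/6$. Suppose that the stated bound fails in this range for arbitrarily large $n$. Along a subsequence of the failures, $t/n$ converges to some $\omega\in[\delta/6,1/2]$. Since $\omega<\theta$, we have $\frac1n\log_qS_q(n,t)\to1-h_q(\omega)>0$. Apply Lemma~\ref{lem:elias} with $\Delta=2\omega$. If $2\omega\ge\theta$, then the exponent of $A_q(n,2t+2)$ is zero. If $2\omega<\theta$, then $(\theta-\omega)^2>\theta(\theta-2\omega)$ implies $\omega<\theta-\sqrt{\theta(\theta-2\omega)}\le\theta$, so the exponent is again strictly below $1-h_q(\omega)$. In both cases $A_q(n,2t+2)/S_q(n,t)\to0$ along the subsequence, a contradiction.
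\end{IEEEproof}

\section{An Alternative Bound with Explicit Constants}\label{sec:explicit}

Theorem~\ref{th:main} covers every even distance $d\ge4$, but its constant inherits the poor quantitative behavior of the removal lemma. When $t$ is large enough compared with $q$, that lemma can be avoided. In this section we assume that $t>q(q-3)$ and $n\ge2t+4$, and we put
\[
k=t+3,\qquad \tau=\frac{t+1}{n},\qquad
\kappa=\frac{kr}{k+r-1}=r-\frac{r(r-1)}{t+q+1}.
\]
The assumption on $t$ says that $t+q+1>r^2$, or equivalently that $1+\kappa>r+1/r$. Hence the equation
\[
\rho+\frac1\rho=1+\kappa=q-\frac{(q-1)(q-2)}{t+q+1}
\]
has a root $\rho>q-1$.

\begin{theorem}\label{th:explicit}
If $q\ge3$, $t>q(q-3)$, and $n\ge2t+4$, then
\[
A_q(n,2t+2)\le\frac{q}{1+\rho}\cdot\frac{1+(4q+1)\tau}{1-\tau}\cdot S_q(n,t).
\]
In particular, for $t=o(n)$ the bound~\eqref{eq:sp} improves by the factor $q/(1+\rho)+o(1)$, where $q/(1+\rho)<1$.
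\end{theorem}

\begin{example}
As $t$ grows, $\rho$ tends to $(q+\sqrt{q^2-4})/2$. For $q=5$ the theorem applies to all $t\ge11$, and the factor $q/(1+\rho)$ tends to $0.863\ldots$. For $q=3$ it applies to all $t\ge1$, and the factor decreases from $0.958\ldots$ to $0.829\ldots$.
\end{example}

The proof compares two estimates of how much of the shell lies just outside the ball around a codeword. For $j\in\{1,2,3\}$, let $p_j$ be the probability that $\bfx+\bfw\in B$, where $\bfx$ is uniform in $\cC$ and $\bfw$ is an independent uniform word of weight $t+j$. The minimum distance gives $p_1=0$. The first estimate is an upper bound, obtained from the second-moment inequality of Chung and Erd\H{o}s~\cite{CE52}.

\begin{claim}\label{cl:local}
It holds that $p_3+\kappa p_2\le1+2\kappa\tau$.
\end{claim}
\begin{IEEEproof}
If $\bfx\in\cC$ and $\bfy\in B$ are at distance $t+2$, then $\bfc(\bfy)\ne\bfx$. These two codewords differ in at least $2t+2=(t+2)+t$ positions, so
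\begin{equation}\label{eq:disjoint}
E(\bfy)\cap\supp(\bfy-\bfx)=\emptyset .
\end{equation}

Choose uniformly and independently a codeword $\bfx$, a tuple of distinct positions $i_1,\dots,i_k$, and nonzero symbols $s_1,\dots,s_k$. Let $\bfz=\bfx+\sum_js_j\bfe_{i_j}$ and $\bfz_j=\bfz-s_j\bfe_{i_j}$. Let $F_j$ be the event that $\bfz_j\in B$ and $i_j\notin E(\bfz_j)$. Given $\bfx$ and $\bfz_j$, the position $i_j$ is uniform outside $\supp(\bfz_j-\bfx)$. Thus, by~\eqref{eq:disjoint},
\[
p:=\Pr(F_j)=p_2\Big(1-\frac{t}{n-t-2}\Big)\ge p_2-2\tau .
\]

Let $l\ne j$, and fix all the random choices except $s_j$. This decides whether $F_j$ occurs. At most one value of $s_j$ gives $\bfz_l\in B$. Indeed, two such values would give $i_j\in E(\bfz_l)$ by Lemma~\ref{lem:basic}(1), contrary to~\eqref{eq:disjoint}. Hence $\Pr(F_j\cap F_l)\le p/r$.

Let $X$ be the number of events $F_j$ that occur. Then $\mathbb{E}X=kp$ and $\mathbb{E}X^2\le kp\,(1+(k-1)/r)$. The inequality $(\mathbb{E}X)^2\le\Pr(X>0)\,\mathbb{E}X^2$ gives $\Pr(X>0)\ge\kappa p$. By Lemma~\ref{lem:basic}(1), each $F_j$ implies $\bfz\notin B$. Therefore $p_3\le1-\kappa p\le1-\kappa p_2+2\kappa\tau$.
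\end{IEEEproof}

The second estimate is a lower bound, and it is an instance of Delsarte's polynomial method~\cite{Del73} applied to the shell. Put $\xi=1/\rho$, so that $0<\xi<1/2$ and $\kappa=\rho+\xi-1$.

\begin{claim}\label{cl:spectral}
It holds that
\[
\beta(1+\xi)^2(\rho-\xi)\le p_3+\kappa p_2+\xi-\xi^2-\xi^3+(5+2\kappa)\tau .
\]
\end{claim}
\begin{IEEEproof}
Let $T$ be the operator that averages a function on $\Sigma^n$ over the $N$ neighbors of a word. It is symmetric, it fixes the constant functions, and its eigenvalues $1-qi/(rn)$, $0\le i\le n$, lie in $[-1/r,1]$. Let $f$ be the indicator function of $B$, and set $\mu_j=\langle f,T^jf\rangle/\beta$, where the inner product is taken with respect to the uniform probability measure.

The number $\mu_j$ is the probability that a walk of $j$ random steps from a uniform word $\bfy\in B$ ends in $B$. For $1\le j\le3$, the positions of the steps are distinct and lie outside $E(\bfy)$, except with probability at most $\sum_{i<j}(t+i)/n\le j\tau$. Conditioned on this event, the endpoint is a uniform codeword plus a uniform word of weight $t+j$. Hence
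\begin{equation}\label{eq:mu}
\mu_0=1,\qquad \mu_1\le\tau,\qquad \mu_2\le p_2+2\tau,\qquad \mu_3\le p_3+3\tau .
\end{equation}

Consider the polynomial
\[
P(\lambda)=(\lambda+\xi)^2(\lambda+\rho-\xi-1)
=\lambda^3+\kappa\lambda^2+(2-2\xi-\xi^2)\lambda+\xi-\xi^2-\xi^3 .
\]
It is nonnegative on $[-1/r,1]$, because $\rho-\xi-1>r-1/r-1\ge1/r$. Expand $f$ in eigenfunctions of $T$ and keep only its constant component, which equals $\beta$. This gives $\langle f,P(T)f\rangle\ge\beta^2P(1)$. We divide by $\beta$ and substitute~\eqref{eq:mu}, noting that the coefficient of $\lambda$ lies between $0$ and $2$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{th:explicit}]
Let $K=(1+\xi)(1-\xi^2)=1+\xi-\xi^2-\xi^3$. Then $K\ge1$ and $(1+\xi)^2(\rho-\xi)=(1+\rho)K$. Claims~\ref{cl:local} and~\ref{cl:spectral} give
\[
\beta(1+\rho)K\le K+(5+4\kappa)\tau .
\]
Since $\kappa\le q-1$, we obtain $\beta\le(1+(4q+1)\tau)/(1+\rho)$. The first inequality of Lemma~\ref{lem:loss} completes the proof.
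\end{IEEEproof}

\section{Checksum Codes of Distance Four}\label{sec:checksum}

The codes behind~\eqref{eq:yek} are obtained by prescribing two weighted sums of the symbols, each modulo a suitable integer~\cite[Sec.~2]{Yek26}. In this section we show that no choice of weights or moduli removes the loss entirely. The argument applies to the following wider class.

\begin{definition}
A \textbf{checksum code} is a set of the form $\{\bfx\in\Sigma^n:\sum_{i=1}^n\varphi_i(x_i)=g\}$, where $G$ is any abelian group, $g\in G$, and $\varphi_1,\dots,\varphi_n:\Sigma\to G$ are arbitrary maps.
\end{definition}

\begin{theorem}\label{th:checksum}
For every $q\ge3$ and $\eta>0$, and for $n$ sufficiently large in terms of $q$ and $\eta$, every checksum code of length $n$ and minimum distance at least four has fewer than $\eta q^n/n$ codewords.
\end{theorem}

The proof follows the passage from triangles to three-term equations in~\cite{RS78,KSV09}. Since $G$ may be arbitrarily large, we first have to locate $O(n)$ relevant elements in it. Suppose that $\cC$ is a checksum code of distance at least four with $|\cC|\ge\eta q^n/n$, and that $n$ is large.

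\begin{claim}\label{cl:balanced}
There is a set $I\subseteq[n]$ with $|I|\ge n/2$ such that every assignment of symbols to at most three positions of $I$ is taken by at least $|\cC|/(2q^3)$ codewords.
\end{claim}
\begin{IEEEproof}
Call a set of three positions \emph{unbalanced} if some assignment to it is taken by fewer than $|\cC|/(2q^3)$ codewords. The restriction of a uniform codeword to such a set has entropy at most $3\log q-c$, where $c>0$ depends only on $q$. Take a maximal family of disjoint unbalanced sets, and let $\ell$ be its size. Subadditivity of entropy gives $\log|\cC|\le n\log q-c\ell$, so $\ell\le\log(n/\eta)/c$. Let $I$ be the set of positions outside this family. Then $|I|\ge n/2$ for large $n$, and by maximality $I$ contains no unbalanced set.
\end{IEEEproof}

For $i\in I$, put $a_i=\varphi_i(1)-\varphi_i(0)$, $a_i'=\varphi_i(2)-\varphi_i(1)$, and $a_i''=\varphi_i(0)-\varphi_i(2)$.

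\begin{claim}\label{cl:sumfree}
Each of the maps $i\mapsto a_i$, $i\mapsto a_i'$, $i\mapsto a_i''$ is injective on $I$. Moreover, for $i,j,l\in I$, we have $a_i+a_j'+a_l''=0$ if and only if $i=j=l$.
\end{claim}
\begin{IEEEproof}
Suppose that $a_i=a_j$ with $i\ne j$. By Claim~\ref{cl:balanced}, some codeword has the symbols $(0,1)$ in positions $(i,j)$. Exchanging these symbols preserves the checksum and gives a codeword at distance two, which is impossible. The other two maps are handled in the same way.

Clearly $a_i+a_i'+a_i''=0$. Together with injectivity, this excludes a solution in which exactly two indices are equal. If a solution has three distinct indices, take a codeword with the symbols $(0,1,2)$ in positions $(i,j,l)$ and replace them by $(1,2,0)$. This gives a codeword at distance three, which is again impossible.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{th:checksum}]
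Let $\Gamma$ be the set of all $h\in G$ such that at least $|\cC|/(2q^3)$ words of $\Sigma^n$ have checksum $g+h$. Then $|\Gamma|\le M:=\lceil2q^3n/\eta\rceil$. Form a tripartite graph on three copies $\Gamma_0,\Gamma_1,\Gamma_2$ of $\Gamma$, each padded with isolated vertices to size $M$. For $h_0\in\Gamma_0$, $h_1\in\Gamma_1$, and $h_2\in\Gamma_2$, join $h_0$ to $h_1$ if $h_1-h_0$ is some $a_i$, join $h_1$ to $h_2$ if $h_2-h_1$ is some $a_i'$, and join $h_2$ to $h_0$ if $h_0-h_2$ is some $a_i''$.

By Claim~\ref{cl:sumfree}, every triangle has the form $(h,\,h+a_i,\,h+a_i+a_i')$, and no two triangles share an edge. In particular, there are at most $Mn=o(M^3)$ triangles. By Lemma~\ref{lem:removal} with $k=3$, they can all be destroyed by deleting $o(M^2)$ edges. Since they are edge-disjoint, their number is $o(M^2)=o(n^2)$.

On the other hand, let $j,i\in I$ be distinct. At least $|\cC|/(2q^3)$ codewords have $(0,0)$ in positions $(j,i)$. Changing these symbols to $(1,0)$, $(1,1)$, or $(1,2)$ shows that $a_j$, $a_j+a_i$, and $a_j+a_i+a_i'$ all belong to $\Gamma$. These elements form a triangle, and different pairs $(j,i)$ give different triangles. There are thus at least $|I|(|I|-1)\ge n^2/5$ triangles for large $n$, a contradiction.
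\end{IEEEproof}

\section{Conclusion}\label{sec:concl}

We showed that long codes of even distance $d\ge4$ over any nonbinary alphabet stay a constant factor below the sphere-packing bound, with a constant that depends only on the alphabet. The reason is that the shell of a dense code always misses a positive fraction of the lines. We also obtained explicit constants for $t>q(q-3)$, and an unbounded loss for checksum codes of distance four.

Two questions remain. The first is to find a reasonable value of $c_q$ that is valid for small $t$. The second is whether $A_q(n,2t+2)=o(q^n/n^t)$ for unrestricted codes. Theorem~\ref{th:empty} applies at every positive density, but the fraction of empty lines it guarantees yields a contradiction only when $\beta$ is close to $1/q$, so our method does not decide this question.

\end{document}
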